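\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation and Remarks}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QR}{\mathsf{QR}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}

\title[Veronese ideals and quadrics of rank 3]
{A short proof that Veronese ideals are generated by quadrics of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Lee, Moon and Park proved that, in characteristic different from $2$
and $3$, the ideal of every Veronese variety is generated by quadrics of
rank $3$. We give a self-contained proof that uses only polarization and the
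vanishing of a trilinear map which is skew in its first two arguments and
symmetric in its last two. For embeddings of degree $d\geq 3$ the proof
also works in characteristic $3$, and so gives a theorem of Lee, Park and
Sim without computer calculations. It also solves a problem of Park and Sim
on the components of the locus of rank $3$ equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent When the ideal of a projective variety is generated by quadrics,
one may ask how small the ranks of the generators can be. Rank $4$ is
common, because many such ideals are generated by the $2$-minors of a matrix
of linear forms (cf. \cite{EKS}, \cite{Pu}, \cite{SS}). For an irreducible
nondegenerate variety the least possible rank is $3$, since a quadric of
smaller rank is a product of linear forms.

We work over an algebraically closed field $\Bbbk$ with
$\chr\Bbbk\neq 2$. Following \cite{HLMP}, a projective scheme $X$ with a
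very ample line bundle $L$ has \emph{property $\QR(k)$} if the homogeneous
ideal of $X\subset\PP H^0(X,L)$ is generated by quadrics of rank at most
$k$. Let $S=\Bbbk[x_0,\ldots,x_n]$, and let $V_{n,d}$ be the $d$th Veronese
embedding of $\PP^n$. A form $f\in S_d$ defines a linear form $[f]$ on the
ambient space of $V_{n,d}$. The quadrics
\[
Q(a,b,h)=[a^2h][b^2h]-[abh]^2 \qquad (a,b\in S_1,\ h\in S_{d-2})
\]
vanish on $V_{n,d}$ and have rank at most $3$. The ideal of $V_{n,1}$ is
zero, so only $d\geq 2$ is of interest. Our purpose is to give a short proof
of the following known theorem.

\begin{theorem}\label{thm:main}
Let $n\geq 1$ and $d\geq 2$. If $\chr\Bbbk=3$, assume that $d\geq 3$. Then
$I(V_{n,d})$ is generated by the quadrics $Q(a,b,h)$. In particular,
$(\PP^n,\cO_{\PP^n}(d))$ has property $\QR(3)$.
\end{theorem}

For $\chr\Bbbk\neq 3$ this is the main theorem of Han, Lee, Moon and Park
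\cite[Theorems 1.1 and 4.2]{HLMP}. Their proof is a double induction on $n$
and $d$, whose inductive step has more than ten cases. Lee, Park and Sim
\cite{LPS} adapted that induction to characteristic $3$, starting it with a
\texttt{Macaulay2} computation for $d=3$ and $2\leq n\leq 5$.

A second proof is due to Agostini and Park \cite[Section 7]{AP}, who work in
characteristic zero. They treat $d=2$ by representation theory. They obtain
the higher degrees from an effective form of their theorem that sufficiently
ample line bundles have property $\QR(3)$. That theorem, whose asymptotic
part also holds in odd characteristic, combines the case $d=2$ with the
surjectivity of two multiplication maps on symmetric and exterior squares of
spaces of sections.

Like Agostini and Park, we pass through the catalecticant minors
\[
[af][bg]-[bf][ag]\qquad (a,b\in S_1,\ f,g\in S_{d-1}),
\]
which generate $I(V_{n,d})$. Polarizing $Q(a,b,h)$ in $b$ produces the minors
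with $f=ah$ and $g=ch$, where $c\in S_1$. Our observation is that, for
$p<q$, a bilinear map on $S_p\times S_q$ is zero as soon as it vanishes
whenever its first argument divides its second (Lemma~\ref{lem:divisible}).
For $d\geq 3$, one application of this fact replaces $ch$ by an arbitrary
$g$, a second replaces $ah$ by an arbitrary $f$, and the proof is over. It
needs no induction on $n$, no representation theory and no cohomology, and
it does not depend on the case $d=2$. That case takes one more polarization.

Several ingredients are borrowed. The map $Q$, its polarization
\eqref{eq:polar}, and the idea of raising the degree by a common linear
factor all appear in \cite{HLMP}. The sign argument in
Lemma~\ref{lem:divisible} is the classical ``braid lemma'' behind the
uniqueness of the Levi-Civita connection. The calculation for $d=2$ is the
one by which sectional curvature determines the curvature tensor
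(cf. \cite[Chapter 4]{dC}).

The argument makes little use of the linearity of $a$ and $b$, and this
leads to a second result.

\begin{theorem}\label{thm:ell}
Let $n\geq 1$ and $1\leq\ell\leq d/2$. If $\chr\Bbbk=3$, assume that
$\ell<d/2$. Then $I(V_{n,d})$ is generated by the quadrics
$[a^2h][b^2h]-[abh]^2$ with $a,b\in S_\ell$ and $h\in S_{d-2\ell}$.
\end{theorem}

In characteristic zero these families, one for each $\ell$, are the
irreducible components of the locus of rank $3$ equations of $V_{n,d}$. Park
and Sim \cite[Section 1, problem $(iii)$]{PS} posed the problem of showing
that each of them generates the ideal, and solved it for $n=1$. We do not
know of an earlier solution for all $n$ and $\ell$.

The whole proof of Theorem~\ref{thm:main} is in \S\ref{sec:minors} and
\S\ref{sec:veronese}, and the later sections are complements. In
\S\ref{sec:consequences} we recover the other two main results of
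\cite{HLMP}. In \S\ref{sec:further} we recover the finite generating set
found there and prove Theorem~\ref{thm:ell}.

\section{Minors and rank $3$ quadrics}\label{sec:minors}

\noindent Here we fix notation and recall the classical generators of the
Veronese ideal.

\begin{notation}
Let $n\geq 1$ and $d\geq 2$.
\begin{enumerate}
\item Let $R=\Sym(S_d)$, and write $f\mapsto[f]$ for the linear isomorphism
$S_d\to R_1$. Then $I:=I(V_{n,d})$ is the kernel of the $\Bbbk$-algebra map
$\pi\colon R\to S$ with $\pi([f])=f$.

\item For $a,b\in S_1$ and $f,g\in S_{d-1}$, put
\[
M(a,b;f,g)=[af][bg]-[bf][ag]\in I_2 .
\]
This expression is linear in each of its four arguments.

\item Let $W\subseteq I_2$ be the span of the quadrics $Q(a,b,h)$, and let
$\equiv$ denote congruence modulo $W$. We have
\[
Q(a,b+c,h)-Q(a,b,h)-Q(a,c,h)=2\big([a^2h][bch]-[abh][ach]\big).
\]
Dividing by $2$ gives
\begin{equation}\label{eq:polar}
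M(a,b;ah,ch)\equiv 0\qquad (a,b,c\in S_1,\ h\in S_{d-2}).
\end{equation}
\end{enumerate}
\end{notation}

\begin{lemma}[cf. \cite{Pu}]\label{lem:minors}
The minors $M(a,b;f,g)$ generate $I$.
\end{lemma}

\begin{proof}
The products $[m_1]\cdots[m_r]$, where the $m_i$ are monomials of degree
$d$, form a basis of $R$, and $\pi$ sends each of them to a monomial. So $I$
is spanned by differences of two such products with the same image. These two
products differ by a permutation of the $rd$ variables written in the
brackets, hence by a sequence of transpositions. A transposition inside one
bracket changes nothing. A transposition between two brackets changes the
product by a multiple of a minor.
\end{proof}

\section{Property $\QR(3)$ of Veronese embeddings}\label{sec:veronese}

\noindent By Lemma~\ref{lem:minors}, Theorem~\ref{thm:main} will follow once
every minor is shown to lie in $W$. We deduce this from \eqref{eq:polar}
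with the help of one lemma.

\begin{lemma}\label{lem:divisible}
Let $0\leq p<q$, and let $\phi$ be a bilinear map from $S_p\times S_q$ to a
$\Bbbk$-vector space. If $\phi(f,g)=0$ whenever $f$ divides $g$, then
$\phi=0$.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$, take $f=1$. Let $p\geq 1$, so that
$q\geq 2$. For each $u\in S_1$, the map $(f,g)\mapsto\phi(uf,ug)$ on
$S_{p-1}\times S_{q-1}$ satisfies the hypothesis, and so is zero. Now fix
$f\in S_{p-1}$ and $k\in S_{q-2}$, and consider the trilinear map
\[
T(u,v,w)=\phi(uf,vwk)\qquad (u,v,w\in S_1).
\]
We have just seen that $T(u,u,w)=0$, so $T$ is skew in its first two
arguments. It is symmetric in its last two. Hence $T(u,v,w)=-T(v,w,u)$, and
three such cyclic shifts give $T=-T$. Thus $T=0$. Since the products $uf$
span $S_p$ and the products $vwk$ span $S_q$, we get $\phi=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
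Suppose that $d\geq 3$, and regard $M$ as taking values in $R_2/W$. For fixed
$a$ and $b$, the bilinear map
\[
S_{d-2}\times S_{d-1}\longrightarrow R_2/W,\qquad
(h,g)\longmapsto M(a,b;ah,g)
\]
vanishes when $h$ divides $g$, by \eqref{eq:polar}. By
Lemma~\ref{lem:divisible} it is zero. This says that, for fixed $b$ and $g$,
the bilinear map
\[
S_1\times S_{d-1}\longrightarrow R_2/W,\qquad
(a,f)\longmapsto M(a,b;f,g)
\]
vanishes when $a$ divides $f$. Since $1<d-1$, it too is zero by
Lemma~\ref{lem:divisible}. So every minor lies in $W$.

Suppose that $d=2$. Then \eqref{eq:polar} reads $[a^2][bc]\equiv[ab][ac]$.
Polarizing in $a$ gives $2[ae][bc]\equiv[ab][ce]+[ac][be]$ for all
$a,b,c,e\in S_1$, that is,
\[
3[ae][bc]\equiv[ae][bc]+[ab][ce]+[ac][be].
\]
The right side is unchanged when $a$ and $b$ are exchanged. Hence
$3M(a,b;e,c)\equiv 0$. As $\chr\Bbbk\neq 3$ in this case, every minor lies in
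$W$.
\end{proof}

\section{Re-embeddings and the exceptional case}\label{sec:consequences}

\noindent We now derive Theorems 1.3 and 1.2 of \cite{HLMP}. The passage to a
linear section in the first proof, and the use of unique factorization in the
second, follow that paper.

\begin{corollary}
Let $L$ be a very ample line bundle on a projective scheme $X$, and let
$d\geq 1$ with $(\chr\Bbbk,d)\neq(3,2)$. Suppose that
$\Sym^dH^0(X,L)\to H^0(X,L^d)$ is surjective, and that the ideal $J$ of
$X\subset\PP H^0(X,L)$ is generated in degrees $\leq d$. Then $(X,L^d)$ has
property $\QR(3)$.
\end{corollary}

\begin{proof}
Take $S=\Sym H^0(X,L)$. The natural map $\rho\colon R\to\Sym H^0(X,L^d)$ is
surjective, and the ideal of $X\subset\PP H^0(X,L^d)$ is
$\rho(\pi^{-1}(J))$. Since $J_{dj}=J_d\,S_{d(j-1)}$ for $j\geq 1$, the ideal
$\pi^{-1}(J)$ is generated by $I$ and the linear forms $[f]$ with
$f\in J_d$. These linear forms are killed by $\rho$, so
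$\rho(\pi^{-1}(J))=\rho(I)$. If $d=1$, then $I=0$. Otherwise
Theorem~\ref{thm:main} applies, and a linear substitution does not raise the
rank of a quadric.
\end{proof}

\begin{proposition}
If $\chr\Bbbk=3$, then $(\PP^n,\cO_{\PP^n}(2))$ has property $\QR(3)$
exactly when $n\leq 2$.
\end{proposition}

\begin{proof}
The minor $M(a,b;e,c)$ is zero if $a=b$ or $e=c$, and it lies in $W$ if
$a=e$, by \eqref{eq:polar}. Modulo $W$ it is therefore alternating in its
four arguments. So it lies in $W$ whenever $\dim S_1\leq 3$, which settles
$n\leq 2$.

Let $n\geq 3$. The ideal $I$ is prime and contains no nonzero linear form.
Hence a nonzero quadric of rank $\leq 3$ in $I$ has rank $3$, and equals
$[f][g]-[k]^2$ for linearly independent $f,g,k\in S_2$ with $fg=k^2$. With
$h=\gcd(f,g)$, unique factorization gives $f=a^2h$, $g=b^2h$ and $k=abh$.
As $f$ and $g$ are not proportional, $a$ and $b$ are linear and $h$ is
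constant. So the quadric lies in $W$, and it remains to see that $W\neq I_2$.

For $a=\sum a_ix_i$ and $b=\sum b_ix_i$, the coefficient of
$[x_0x_1][x_2x_3]$ in $Q(a,b,1)$ is
\[
4(a_0a_1b_2b_3+b_0b_1a_2a_3)-2(a_0b_1+b_0a_1)(a_2b_3+b_2a_3).
\]
Since $4=-2=1$ in $\Bbbk$, this is symmetric in the indices $0,1,2,3$. Thus
$[x_0x_1][x_2x_3]$ and $[x_0x_2][x_1x_3]$ have equal coefficients in every
element of $W$. Their difference lies in $I_2$ but not in $W$.
\end{proof}

\section{Further generating sets}\label{sec:further}

\noindent Theorem 4.2 of \cite{HLMP} is stated for an explicit finite set
$\Gamma$ of quadrics $Q(a,b,h)$. For completeness we include the reduction to
this set, condensed from \cite[Section 2]{HLMP}.

Fix the basis $x_0,\ldots,x_n$ of $S_1$ and any basis of $S_{d-2}$. Call a
vector \emph{short} if it is a basis vector or the sum of two distinct basis
vectors. Then $\Gamma$ consists of the $Q(a,b,h)$ in which $a,b,h$ are short
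and no variable occurs in both $a$ and $b$.

\begin{corollary}
The set $\Gamma$ spans $W$. Under the hypotheses of Theorem~\ref{thm:main},
it therefore generates $I(V_{n,d})$.
\end{corollary}

\begin{proof}
A quadratic map $F$ on a space with basis $(e_i)$ satisfies
\[
F\Big(\sum_i\lambda_ie_i\Big)=\sum_i\lambda_i^2F(e_i)
+\sum_{i<j}\lambda_i\lambda_j\big(F(e_i+e_j)-F(e_i)-F(e_j)\big).
\]
As $Q$ is quadratic in each argument, its values on triples of short vectors
span $W$. Fix a short $h$ and omit it from the notation. Since $Q(a,b)$ is a
Gram determinant of the symmetric bilinear map $(u,v)\mapsto[uvh]$, we have
$Q(a,b)=Q(b,a)=Q(a,b+\lambda a)$ for $\lambda\in\Bbbk$.

If the short vectors $a$ and $b$ share a variable, we are therefore looking at
$Q(a,a)=0$, at $Q(x,x+y)=Q(x,y)\in\Gamma$, or at $Q(x+z,y+z)$, where $x,y,z$
denote distinct variables. In the last case $Q(x+z,y+z)=Q(x+z,y-x)$, and the
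parallelogram law gives
\[
Q(x+z,y+z)+Q(x+z,x+y)=2Q(x+z,y)+2Q(z,x)\in\langle\Gamma\rangle .
\]
Permuting $x,y,z$, we see that the sum of any two of $Q(x+z,y+z)$,
$Q(x+z,x+y)$ and $Q(x+y,y+z)$ lies in $\langle\Gamma\rangle$. Since
$\chr\Bbbk\neq 2$, so does each of the three.
\end{proof}

Finally, we let $a$ and $b$ have degree $\ell$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:ell}]
Define $Q(a,b,h)$ and $M(a,b;f,g)$ by the same formulas as before, now for
$a,b\in S_\ell$, $h\in S_{d-2\ell}$ and $f,g\in S_{d-\ell}$. Let $\equiv$
denote congruence modulo the span of these quadrics $Q(a,b,h)$. Polarization
again gives $M(a,b;ah,ch)\equiv 0$ for all $c\in S_\ell$.

If $d>2\ell$, apply Lemma~\ref{lem:divisible} to
$(h,g)\mapsto M(a,b;ah,g)$ with $(p,q)=(d-2\ell,d-\ell)$, and then to
$(a,f)\mapsto M(a,b;f,g)$ with $(p,q)=(\ell,d-\ell)$. If $d=2\ell$, use the
last paragraph of the proof of Theorem~\ref{thm:main} with
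$a,b,c,e\in S_\ell$. Either way $M(a,b;f,g)\equiv 0$ for all arguments. In
other words, two brackets may exchange factors of degree $\ell$.

Now let $u,v\in S_1$, and let $f,g$ be monomials of degree $d-1$. Since
$\ell\leq d-1$, we can write $f=f_1f_2$ and $g=g_1g_2$ with
$\deg f_1=\ell-1$ and $\deg g_1=\ell$. Exchanging $uf_1$ with $g_1$, and then
$g_1$ with $vf_1$, gives
\[
[uf][vg]\equiv[g_1f_2][uvf_1g_2]\equiv[vf][ug].
\]
Lemma~\ref{lem:minors} now finishes the proof.
\end{proof}

\end{document}
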